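\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\HH{{\mathcal H}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{Short proofs of Shkarin's theorems on hypercyclic vectors for differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shkarin proved that the entire functions which are hypercyclic for
differentiation include all non-zero elements of a closed infinite
dimensional subspace, and all non-constant elements of a non-trivial
algebra. We give short self-contained proofs of both results. The
subspace is defined by linear relations between Taylor coefficients
and needs a single estimate. The algebra comes from adding a rescaled
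iterated primitive of the target to a polynomial and applying the
Leibniz rule.
\end{abstract}

\small \noindent{\bf MSC:} \ \ 47A16, 30D20

\noindent{\bf Keywords:} \ \ Differentiation operator, Hypercyclic
subspaces, Hypercyclic algebras

\normalsize

\section{Introduction}

We write $\N=\{1,2,\dots\}$, and $\HH$ stands for the Fr\'echet
algebra of entire functions with the topology of locally uniform
convergence. Let $Df=f'$. A function $f\in\HH$ is {\it hypercyclic}
for $D$ if its derivatives $f,Df,D^2f,\dots$ form a dense subset of
$\HH$. The set $H(D)$ of such functions is non-empty by a theorem of
MacLane \cite{mac}. Aron, Conejero, Peris and Seoane-Sep\'ulveda (see
\cite{aron1,aron2}) asked whether it is large enough to accommodate a
closed infinite dimensional subspace, or an algebra. Shkarin
\cite{shk} settled the two questions as follows. The second theorem
was found independently by Bayart and Matheron
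\cite[Theorem~8.26]{bama}, who also showed that a generic $f$ will do.

\begin{theorem}\label{main1}
The space $\HH$ has a closed infinite dimensional linear subspace $L$
all of whose non-zero elements belong to $H(D)$.
\end{theorem}

\begin{theorem}\label{main2}
There is an entire function $f$ with $p\circ f\in H(D)$ for every
non-constant polynomial $p$. In fact, such functions form a residual
subset of $\HH$.
\end{theorem}

The purpose of this note is to simplify the proofs of both theorems.

In \cite{shk}, the space $L$ is the closed span of a basic sequence of
lacunary series. Each series carries an extra monomial, which serves
to bound the coefficients in expansions along this sequence. The later
proofs of Grosse-Erdmann and Peris \cite[Example~10.13]{gp} and of
Menet \cite{menet} pass through general criteria for hypercyclic
subspaces of Fr\'echet spaces \cite{bmp,pet,menet}. We keep Shkarin's
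lacunary blocks, and we bound the error by a Taylor remainder on a
larger disc, an idea used in \cite[Example~10.13]{gp} and \cite{bclp}
to check a hypothesis of such a criterion. Applied directly to the
elements of $L$, this bound finishes the proof. No criterion, basic
sequence, extra monomial or bound on the coefficients is needed.

The difficulty in Theorem~\ref{main2} is to find, for given $g$, $q$
and $d$, a small $h$ and an integer $N$ such that $D^N((g+h)^d)$ is
close to $q$, while $D^N((g+h)^j)$ is small for $j<d$. Bayart and
Matheron solve the non-linear equation $D^N(h^d)=q$ through a
triangular system and then estimate the solution. B\`es, Conejero and
Papathanasiou \cite{bcp} use sums of exponentials and a convexity
argument. Shkarin obtains $q$ from a term of the binomial expansion
that is linear in the unknown. To this end he builds $h$ from an
auxiliary monomial $(z/n)^n$ and a block of degree about $n^2$, whose
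sizes have to be balanced. Falc\'o and Grosse-Erdmann \cite{fg} also
use an auxiliary monomial in their extension to weighted shifts; see
\cite{bcjp} for further results in that setting. Bayart
\cite[Section~3]{bay}, working with suitably placed exponentials,
extracts $q$ from the linear term $dg^{d-1}h$.

Our argument is closest to those of \cite{shk} and \cite{bay}, from
which we take the idea of using a linear term. The point added here is
that, for polynomials $g$ and $q$, one can simply let $h$ be a scalar
multiple of an iterated primitive of $q$. Up to the scalar, this is
the perturbation in the usual proof of MacLane's theorem. The Leibniz
rule singles out the leading coefficient of $dg^{d-1}$, and one Cauchy
estimate removes all terms of higher order in $h$. There is no
equation to solve and no second scale to balance. The concluding
category argument is that of Bayart and Matheron; we give it in full.

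\section{Preliminaries}

Let $Q$ be the set of non-constant polynomials with coefficients in
${\mathbb Q}+i{\mathbb Q}$. It is countable and dense in $\HH$. We
work with the submultiplicative norms
$\|f\|_a=\max\{|f(z)|:|z|\leq a\}$, $a\in\N$, which define the
topology of $\HH$. Put $Vf(z)=\int_0^zf(t)\,dt$, so that $D^nV^nf=f$.
For $f\in\HH$ and $a,n\in\N$ we have
\begin{align}
\|V^nf\|_a&\leq\frac{a^n}{n!}\,\|f\|_a,\label{vol}\\
\|D^nf\|_a&\leq n!\,\|f\|_{a+1},\label{cau}\\
\|f\|_a&\leq2^{-n}\|f\|_{2a}\quad\text{if $f$ vanishes at $0$ to
order at least $n$.}\label{sch}
\end{align}
The first inequality follows from
$V^nf(z)=\frac{z^n}{(n-1)!}\int_0^1(1-t)^{n-1}f(tz)\,dt$. The second
is Cauchy's estimate on discs of radius $1$. The third is the maximum
principle for $f(z)/z^n$.

\section{Proof of Theorem~\ref{main1}}

Take a sequence $\{(d_k,q_k)\}_{k\in\N}$ in $\N\times Q$ in which
every element of $\N\times Q$ occurs infinitely often. By (\ref{vol}),
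we can choose $n_1,n_2,\ldots\in\N$ in turn so that
\begin{equation}\label{gap}
n_{k+1}>n_k!+\deg q_k\quad\text{and}\quad\|u_k\|_k\leq2^{-k},
\quad\text{where}\ \ u_k=V^{n_k}q_k.
\end{equation}
Each $u_k$ is a non-zero polynomial involving only powers $z^j$ with
$n_k\leq j<n_{k+1}$. Let $L$ be the linear space of all entire
functions whose Taylor series has the form
\begin{equation}\label{L}
f=\sum_{k=1}^\infty c_{d_k}u_k\quad\text{for some}\ \
c_1,c_2,\ldots\in\C.
\end{equation}
By (\ref{gap}), $L$ contains the functions $\sum_{k:\,d_k=d}u_k$ for
$d\in\N$. They are non-zero and involve disjoint sets of powers of
$z$, so $L$ is infinite dimensional. Next, each $c_d$ in (\ref{L}) is
a fixed multiple of one Taylor coefficient of $f$. Hence, if a
sequence in $L$ converges in $\HH$, then each $c_d$ converges along
it, and (\ref{L}) passes to the limit coefficient by coefficient. Thus
$L$ is closed.

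Let $f\in L$ and $t_k=\sum_{l>k}c_{d_l}u_l$. The $t_k$ are remainders
of the Taylor series of an entire function, so $t_k\to0$ in $\HH$.
Since $D^{n_k}$ annihilates $u_l$ for $l<k$ and sends $u_k$ to $q_k$,
(\ref{cau}), (\ref{sch}) and (\ref{gap}) give, for every $a\in\N$,
$$
\|D^{n_k}f-c_{d_k}q_k\|_a=\|D^{n_k}t_k\|_a\leq
n_k!\,2^{-n_{k+1}}\|t_k\|_{2a+2}\leq\|t_k\|_{2a+2}\to0
\quad\text{as $k\to\infty$}.
$$
If $f\neq0$, fix $d$ with $c_d\neq0$. For each $q\in Q$, we get
$D^{n_k}f\to c_dq$ along the infinitely many $k$ with
$(d_k,q_k)=(d,q)$. As $c_dQ$ is dense in $\HH$, it follows that
$f\in H(D)$. \qed

\section{Proof of Theorem~\ref{main2}}

\begin{lemma}\label{key}
Let $g$ and $q$ be non-constant polynomials and $d\in\N$. Let $cz^m$
be the leading term of $dg^{d-1}$, and put
$$
h_n=\frac{V^nq}{c\,n^m}\quad\text{for $n\in\N$}.
$$
Then $h_n\to0$ in $\HH$ and, also in $\HH$,
$$
\lim_{n\to\infty}D^{n+m}\bigl((g+h_n)^j\bigr)=
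\begin{cases}q&\text{if $j=d$},\\ 0&\text{if $1\leq j<d$}.\end{cases}
$$
\end{lemma}

\begin{proof}
By (\ref{vol}), $h_n\to0$. Fix $j$ with $1\leq j\leq d$ and let
$w=jg^{j-1}$. The binomial formula gives
$$
(g+h_n)^j=g^j+wh_n+h_n^2r_n,\quad\text{where}\ \
r_n=\sum_{2\leq l\leq j}\binom jl g^{j-l}h_n^{l-2}.
$$
We apply $D^{n+m}$ to each of the three terms. The first is a fixed
polynomial, so it is annihilated for large $n$.

For the second term, the Leibniz rule and the inequality
$\deg w\leq m$ yield
$$
D^{n+m}(wh_n)=\frac1{c\,n^m}\sum_{i=0}^m\binom{n+m}{i}w^{(i)}q^{(m-i)}
\ \longrightarrow\ \frac{w^{(m)}}{c\,m!}\,q,
$$
because $n^{-m}\binom{n+m}{i}$ tends to $0$ for $i<m$ and to $1/m!$
for $i=m$. If $j=d$, then $w^{(m)}=c\,m!$ and the limit is $q$. If
$j<d$, then $\deg w<m$, since $g$ is non-constant, and the limit is
$0$.

For the third term, fix $a\in\N$. The norms $\|r_n\|_{a+1}$ are
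bounded, since $h_n\to0$. By (\ref{cau}) and (\ref{vol}), there is $C$
independent of $n$ such that
\[
\|D^{n+m}(h_n^2r_n)\|_a\leq C\,(n+m)!\,\frac{(a+1)^{2n}}{(n!)^2}
\leq C\,\frac{(n+m)^m(a+1)^{2n}}{n!}\to0.\qedhere
\]
\end{proof}

For $d,a\in\N$ and $q\in Q$, let $G(d,q,a)$ be the set of $f\in\HH$
such that
\begin{equation}\label{G}
\|D^N(f^d)-q\|_a+\sum_{1\leq j<d}\|D^N(f^j)\|_a<\frac1a
\quad\text{for some $N\in\N$}.
\end{equation}
This set is open, because $D$ and multiplication are continuous. By
Lemma~\ref{key}, its closure contains every $g\in Q$, so it is dense.
By Baire's theorem, the intersection $G$ of these countably many sets
is a dense $G_\delta$-subset of $\HH$.

Let $f\in G$ and $p(z)=b_0+b_1z+\dots+b_dz^d$ with $d\geq1$ and
$b_d\neq0$. Given $q\in Q$, choose for each $a\in\N$ an integer
$N=N_a$ as in (\ref{G}). Then
$$
D^{N_a}(p\circ f)=\sum_{j=1}^db_jD^{N_a}(f^j)\to b_dq
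\quad\text{in $\HH$ as $a\to\infty$}.
$$
As $b_dQ$ is dense in $\HH$, we conclude that $p\circ f\in H(D)$. \qed

\section{Remarks}

It is noted in \cite{shk} that the generator constructed there is
$O(e^{(1+\varepsilon)|z|})$ for every $\varepsilon>0$. The shorter
proof does not lose this information. In fact, for any continuous
$\varphi:[0,\infty)\to[1,\infty)$ tending to infinity, $G$ contains a
function $f$ with
$$
\|f\|:=\sup_{z\in\C}\frac{\sqrt{1+|z|}\,|f(z)|}{\varphi(|z|)\,e^{|z|}}<\infty.
$$
To see this, let $X$ be the closure of the polynomials in the Banach
space of entire functions with $\|f\|<\infty$. The inclusion of $X$ in
$\HH$ is continuous, and $Q$ is dense in $X$. The function
$r^{n+1/2}e^{-r}$ peaks at $r=n+\frac12$, so Stirling's formula shows
that $(1+\sqrt r)\,r^ne^{-r}/n!$ is bounded uniformly in $n\in\N$ and
$r\geq0$. Since $\varphi(r)\to\infty$ and $z^n/n!\to0$ on compact
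sets, we get $\|z^n/n!\|\to0$. Now
$V^nq=\sum_{i\leq\deg q}q^{(i)}(0)z^{n+i}/(n+i)!$, so the $h_n$ of
Lemma~\ref{key} tend to $0$ in $X$. Hence every $G(d,q,a)\cap X$ is
open and dense in $X$, and Baire's theorem gives
$G\cap X\neq\varnothing$.

The condition $\varphi(r)\to\infty$ cannot be dropped: by results of
Grosse-Erdmann \cite{ge} and Shkarin \cite{shk93}, no function in
$H(D)$ is $O(e^{|z|}/\sqrt{|z|})$ as $|z|\to\infty$.

\small

\begin{thebibliography}{99}\itemsep=-1pt

\bibitem{aron1} R.~Aron, J.~Conejero, A.~Peris and
J.~Seoane-Sep\'ulveda, \emph{Powers of hypercyclic functions for some
classical hypercyclic operators}, Integral Equations Operator Theory
{\bf 58} (2007), 591--596.

\bibitem{aron2} R.~Aron, J.~Conejero, A.~Peris and
J.~Seoane-Sep\'ulveda, \emph{Sums and products of bad functions},
Contemp. Math. {\bf 435} (2007), 47--52.

\bibitem{bay} F.~Bayart, \emph{Hypercyclic algebras}, J. Funct. Anal.
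{\bf 276} (2019), 3441--3467; arXiv:1804.01730.

\bibitem{bcjp} F.~Bayart, F.~Costa J\'unior and D.~Papathanasiou,
\emph{Baire theorem and hypercyclic algebras}, Adv. Math. {\bf 376}
(2021), 107419; arXiv:1910.05000.

\bibitem{bama} F.~Bayart and \'E.~Matheron, \emph{Dynamics of Linear
Operators}, Cambridge Tracts in Mathematics 179, Cambridge University
Press, 2009.

\bibitem{bclp} L.~Bernal-Gonz\'alez, M.~C.~Calder\'on-Moreno,
J.~L\'opez-Salazar and J.~A.~Prado-Bassas, \emph{Hypercyclic subspaces
for sequences of finite order differential operators},
arXiv:2408.00721.

\bibitem{bcp} J.~B\`es, J.~Conejero and D.~Papathanasiou,
\emph{Hypercyclic algebras for convolution and composition operators},
J. Funct. Anal. {\bf 274} (2018), 2884--2905; arXiv:1706.08022.

\bibitem{bmp} J.~Bonet, F.~Mart\'{\i}nez-Gim\'enez and A.~Peris,
\emph{Universal and chaotic multipliers on spaces of operators},
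J. Math. Anal. Appl. {\bf 297} (2004), 599--611.

\bibitem{fg} J.~Falc\'o and K.-G.~Grosse-Erdmann, \emph{Algebrability
of the set of hypercyclic vectors for backward shift operators},
Adv. Math. {\bf 366} (2020), 107082; arXiv:1807.04544.

\bibitem{ge} K.-G.~Grosse-Erdmann, \emph{On the universal functions of
G.~R.~MacLane}, Complex Variables Theory Appl. {\bf 15} (1990),
193--196.

\bibitem{gp} K.-G.~Grosse-Erdmann and A.~Peris, \emph{Linear Chaos},
Universitext, Springer, 2011.

\bibitem{mac} G.~R.~MacLane, \emph{Sequences of derivatives and normal
families}, J. Analyse Math. {\bf 2} (1952), 72--87.

\bibitem{menet} Q.~Menet, \emph{Hypercyclic subspaces and weighted
shifts}, Adv. Math. {\bf 255} (2014), 305--337; arXiv:1208.4963.

\bibitem{pet} H.~Petersson, \emph{Hypercyclic subspaces for Fr\'echet
space operators}, J. Math. Anal. Appl. {\bf 319} (2006), 764--782.

\bibitem{shk93} S.~Shkarin, \emph{On the growth of $D$-universal
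functions}, Moscow Univ. Math. Bull. {\bf 48} (1993), no.~6, 49--51.

\bibitem{shk} S.~Shkarin, \emph{On the set of hypercyclic vectors for
the differentiation operator}, Israel J. Math. {\bf 180} (2010),
271--283; arXiv:1209.0984.

\end{thebibliography}

\end{document}
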